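# Phase slips and the synchronization times of pulse-coupled oscillators with intermediaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The synchronization time of light controlled oscillators (LCOs) driven through intermediaries is derived analytically. García, Rubido, Martí and Cabeza found numerically that one intermediary makes this time a discontinuous function of the couplings. We prove that, at their parameter values, the time actually diverges within their coupling sweep. For fast discharges we determine it explicitly, up to a logarithmic error. The formula gives the position and height of every jump, and a necessary and sufficient condition for the intermediary to accelerate synchronization. We also find a sharp threshold for larger hierarchies. Every weakly coupled acyclic network with at most two intermediaries per path locks from almost every initial condition, whereas three intermediaries can prevent locking.

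## 1 Introduction

Fireflies that flash in unison are the classic example of synchronization by pulses [1,2]. Light controlled oscillators (LCOs) are electronic circuits built to imitate them [3,4]. An LCO charges slowly, discharges quickly, and emits light while discharging. Light received from another unit speeds up its charge and slows down its discharge.

For two LCOs, the balance between these effects was measured in Ref. [3], and the phase response curve was constructed in Ref. [4]. The Arnold tongues of the *master-slave* (MS) configuration were obtained from return maps [5], and the transients were studied in Refs. [6,7].

García *et al.* [8] added an intermediary between master and slave, and their simulations showed jumps in the synchronization time. They explained these by two stages: the intermediary locks first, and the slave then starts from a phase that depends on the couplings. We use that picture below. Their argument is qualitative and does not locate the jumps. They also proposed a sufficient condition for the intermediary to shorten the transient.

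The rigorous results we know for pulse-coupled hierarchies concern instantaneous pulses. Suitable response rules synchronize chains and directed trees [9], all rooted acyclic networks [10], and, from within a half circle, all rooted networks [11]. A recent general locking theory covers two weakly kicked oscillators [12]. Network depth is known to limit entrainment by a detuned pacemaker [13]. None of these results covers LCO hierarchies, where the pulse is as long as the discharge.

In this work we prove that the discontinuities exist, calculate them, and obtain an exact criterion for acceleration. We also determine how many intermediaries a hierarchy can always tolerate. The main tool is the firing map, which is standard for forced oscillators [5,14].

## 2 Model

We take identical LCOs as in Ref. [8], with charging rate $\lambda$, discharging rate $\gamma$, supply voltage $V_{cc}$ and couplings $\beta_{ij}$. Measure time in units of $1/\lambda$, and set $x_i=3V_i/V_{cc}$, $\eta=\lambda/\gamma$ and $u_{ij}=3\beta_{ij}/(\lambda V_{cc})$. Then

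$$\dot x_i=\begin{cases}3-x_i+E_i,&\text{charging},\\ -x_i/\eta+E_i,&\text{discharging},\end{cases}\qquad E_i=\sum_{j\ \text{discharging}}u_{ij}.\tag{1}$$

An LCO *fires* (starts discharging) at $x_i=2$ and resumes charging at $x_i=1$. The free discharge lasts $\tau=\eta\ln2$, and the free period is $T=\tau+\ln 2$. Throughout we assume

$$\eta\le 1/40,\qquad U_i:=\sum_j u_{ij}\le0.6 .\tag{2}$$

This covers the three-LCO maps of Ref. [8], where $\eta=26/1050$ and $u=\beta/(104\ \mathrm{V/s})$ with $\beta\le30$ V/s.

Let $\theta_i\in\mathbb R$ be the phase in time units, with firings at multiples of $T$. The *lag* $\ell_i=t-\theta_i$ obeys

$$\dot\ell_i=-Z(\theta_i)E_i,\qquad Z(\theta)=\begin{cases}e^{\theta},&-\ln2\le\theta<0,\\ -\tfrac{\eta}{2}e^{\theta/\eta},&0\le\theta<\tau,\end{cases}\tag{3}$$

with $Z$ of period $T$. Since $\dot\theta_i>0$, solutions are unique and depend continuously on the data.

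A *hierarchy* is an acyclic network in which only the master, LCO$_1$, has no input. We set $\theta_1=t$. If an LCO reaches phase $nT$ at time $t_n$, its *firing lag* is $h_n=t_n-nT$. A state is *locked* if all firing lags are constant.

The *triad* is the MS configuration with an intermediary of Ref. [8]. The master drives the slave, LCO$_3$, with strength $u_{31}=b$. The intermediary, LCO$_2$, has $u_{21}=u_{32}=a$. In the notation of Ref. [8], $\rho:=b/a=\beta_1/\beta_2$. Both units start in the charging state, with

$$p=3-x_2(0),\qquad q=3-x_3(0),\qquad 1<p,q<2 .$$

The initial voltages of Ref. [8] correspond to $(p,q)=(5/4,3/2)$.

We shall see that the slave has an attracting firing lag $h^+$. A solution *synchronizes with $W$ slips* if the slave has $h_n\to h^+-WT$. Given a tolerance $0<\delta\le\eta^2/4$, the *synchronization time* $t_s$ is the last time at which the slave fires farther than $\delta$ from $h^++T\mathbb Z$. It is infinite if there is no last such time.

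## 3 Results

All statements in this section are proved in Section 4.

### 3.1 Two-LCO dynamics

Without an intermediary, the slave locks with a lag between $0.479\eta^2$ and $0.51\eta^2$. There is also a repelling state, in which it leads by between $0.95\eta^2$ and $1.33\eta^2$. For fixed $b$ and $q$, as $\eta\to0$,

$$t_s=\frac{q-1}{\eta b}+O\big(\ln(1/\delta)\big).\tag{4}$$

Ref. [8] takes the locked lag to be zero and the critical lead to be $\tau$. The true critical lead is smaller by a factor of order $\eta$, because the tail of the pulse excites a leading slave.

### 3.2 Three-LCO dynamics

The first result requires no limit.

**Theorem 1.** *Consider the triad under (2), with $a,b>0$.*

*(a) For each $a,b,p$, exactly one initial phase of the slave, modulo $T$, fails to synchronize. There $t_s=\infty$. At a small distance $d$ from it, $t_s$ lies between two positive multiples of $\ln(1/d)$.*

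*(b) Every continuous path of data $(a,b,p,q)$ joining two different slip numbers contains a point with $t_s=\infty$. As that point is approached, $t_s\to\infty$.*

*(c) For $(p,q)=(5/4,3/2)$ and every $a\le0.05$, there is such a point with $1\le\rho\le10$.*

Part (c) applies to the sweep $\beta_2=3$ V/s, $\beta_1\le30$ V/s of Ref. [8].

To locate all the jumps, we introduce a reduced system on $0\le\sigma\le p-1$:

$$y=p-\sigma,\qquad \frac{dz}{d\sigma}=-\rho-\chi y,\qquad \chi=\begin{cases}1,&z>y,\\ 1/2,&z<y,\end{cases}\qquad z(0)=q.\tag{5}$$

Here $y$ represents the intermediary and $z$ the slave. Two rules complete the system.

- When $z$ reaches $1$, it is reset to $2$. This is a *slip*.
- When $z$ meets $y$, it crosses if $\rho>1$. If $\rho<1$ it is *captured*, and $z=y$ thereafter.

Let $W$ be the number of slips and $z^*=z(p-1)$, so that $z^*=1$ after a capture. On each uncaptured arc, $z-\rho y-\chi y^2/2$ is constant. Hence $W$ and $z^*$ follow from finitely many quadratic equations. We call the data *regular* if $p\ne q$, $\rho\neq1$, and an uncaptured $z$ does not reach $1$ exactly at $\sigma=p-1$.

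**Theorem 2.** *Fix regular data with $a+b\le0.6$. For small $\eta$ the triad synchronizes with $W$ slips, and*

$$t_s=\frac{\Theta}{\eta}+O\big(\ln(1/\delta)\big),\qquad \Theta=\frac{p-1}{a}+\frac{z^*-1}{a+b}.\tag{6}$$

*The implied constant is independent of $\eta$ and $\delta$.*

**Corollary 1.** *For fixed $p\ne q$, $a\Theta$ depends only on $\rho$. It is continuous and non-increasing apart from the following upward jumps:*

1. *one at $\rho=\frac{q-1}{p-1}-\frac{p+1}{4}$, if $q<p$ and this number is positive;*
2. *possibly one at $\rho=1$, where capture ceases;*
3. *an infinite sequence at the values $\rho_k>1$ where the $k$-th slip appears.*

*In cases 1 and 3 the jump of $\Theta$ is exactly $1/(a+b)$. Moreover,*

$$\frac{p+1}{4}\le\frac{q+k-2}{p-1}-\rho_k\le\frac{p+1}{2},\tag{7}$$

*and the middle expression equals $\frac{3(p+1)}4-\frac{p^2+p+1}{6}+O(1/k)$.*

The jumps therefore lie on rays of the $(\beta_1,\beta_2)$ plane, with asymptotically equal spacing in $\beta_1/\beta_2$. For $(p,q)=(5/4,3/2)$ they occur at $\rho=1$ and at one point of each interval $[4k-3.125,\ 4k-2.5625]$, $k\ge2$. By Theorems 1(b) and 2, each change of $W$ lies within $o(1)$ of a true divergence of $t_s$ as $\eta\to0$.

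### 3.3 Dynamics with many intermediaries

**Theorem 3.** *Assume (2).*

*(a) Suppose no path of a hierarchy has more than three links, that is, two intermediaries. If some path has three links, suppose also that all $U_i\le0.15$. Then one locked state attracts almost every initial condition, whatever the size and weights of the network.*

*(b) Let the master drive a chain of $m$ intermediaries, with all links of strength $a$. Let the slave receive $a/3$ from the last intermediary and $a/6$ from the master. Suppose $m=4$, or $m=3$ and $\eta\le c_0a$, where $c_0>0$ is an absolute constant. Then, for almost every initial condition, the slave gains flashes on the master at a positive rate forever. Removing either of its inputs restores locking.*

Thus two is the largest number of intermediaries that weak coupling always tolerates.

## 4 Origin of the discontinuities in the synchronization times

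### 4.1 The firing map

Consider one LCO with input $0\le E\le U$. Suppose it fires at $t$, ends its discharge at $s=t+\tau+\omega$, and fires again at $t'$. Integrating Eq. (1) gives

$$2(e^{\omega/\eta}-1)=\int_t^s e^{(r-t)/\eta}E\,dr,\qquad e^{t'}+\int_s^{t'}e^rE\,dr=2e^s.\tag{8}$$

Using $E\le U$ in the first equation,

$$e^{\omega/\eta}\le\frac{1-\eta U/2}{1-\eta U},\qquad 0\le\omega\le e^\omega-1\le0.508\,\eta^2U.\tag{9}$$

The firing map $F(t)=t'-T$ is increasing and piecewise smooth. Differentiating Eq. (8) gives

$$F'=\frac{1+E(s)/2}{1+E(t')}\,Q\,e^{t-F(t)},\qquad Q=\frac{1-\eta E(t)/2}{1-\eta E(s)}\,e^{\omega-\omega/\eta}.\tag{10}$$

By Eq. (9), $1-\eta U\le Q\le(1-\eta U)^{-1}$. Define the gain and the loss

$$N=\frac1{\eta^2U}\int_s^{t+T}e^{r-t-T}E\,dr,\qquad \Omega=\frac{e^\omega-1}{\eta^2U}\le0.508 .$$

Evaluating the second equation of (8) at $t'=t+T$ shows that $t-F(t)$ has the sign of $N-\Omega$, and that its size is comparable to $\eta^2U|N-\Omega|$.

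Now let the input be $T$-periodic, with pulses $[\eta^2\alpha_j,\ \tau+\eta^2\kappa_j]$ of strengths $Uw_j$, where

$$\sum_jw_j=1,\qquad 0\le\alpha_j\le\Lambda\le2.1,\qquad 0\le\kappa_j-\alpha_j\le\nu\le0.31 .$$

Write $t=\eta^2\xi$, $\omega=\eta^2v$ and $x_+=\max(x,0)$, and set

$$G(\xi,v)=\sum_jw_j\Big[(\xi-\alpha_j)_++\tfrac12(\kappa_j-\xi-v)_+\Big].$$

**Lemma 1.** *Let $I=[-1.33,\ \Lambda+0.51]$.*

*(i) Modulo $T$, $F(t)<t$ unless $\xi$ is in the interior of $I$. On $I$ we have $|N-G|\le0.002\,G$ and, with absolute constants,*
$$N=G+O(\eta),\qquad \Omega=\tfrac12+O(\eta),\qquad v=U/2+O(\eta).$$
*At a fixed point, $0.479\le G\le0.51$.*

*(ii) If $\Lambda\le1.02$ and $\Lambda/3+\nu/2\le0.38$, there are exactly two fixed points per period, $h^-<h^+$. They satisfy $0<h^+\le(\Lambda+0.51)\eta^2$ and $h^+-h^->\eta^2/4$. The map uniformly contracts near $h^+$ and uniformly expands near $h^-$. Both properties survive small, possibly non-periodic, displacements of the pulse edges.*

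*Proof.* (i) If $(\Lambda+0.51)\eta^2\le t\le\tau$, every pulse covers the last $0.51\eta^2$ of $[s,t+T]$, so $N>0.509$. If $\tau\le t\le T-1.33\eta^2$, then $[s,t+T]$ contains $[T+\tau-1.02\eta^2,\ T+\tau]$, which every pulse covers. The weight $e^{r-t-T}$ is at least $1/2$, so $N\ge0.51$. In both cases $N>\Omega$.

For $\xi\in I$, put $A_j=\eta^2(\xi-\alpha_j)_+$ and $B_j=\eta^2(\kappa_j-\xi-v)_+$. Then

$$N=\eta^{-2}\sum_jw_j\big[1-e^{-A_j}+\tfrac12e^\omega(e^{B_j}-1)\big].$$

Since $A_j,B_j\le3.74\eta^2$ and $v\le0.305$, this gives the estimates for $N$.

The first equation of (8) gives

$$2(e^{\omega/\eta}-1)\ge\eta U\sum_jw_j\big[2e^{-\eta(\xi-\alpha_j)_+}-e^{\eta(\alpha_j-\xi)_+}\big]\ge\eta U(1-2.1\eta G-1.05\eta v).$$

Here we used $e^x\le1+1.05x$ for $0\le x\le0.09$, and $(\alpha_j-\xi)_+\le(\kappa_j-\xi-v)_++v$. Together with Eq. (9), this gives the expansions of $\Omega$ and $v$.

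If $G\le0.51$, the last bracket is at least $0.965$, and hence $\Omega\ge0.48$. At a fixed point, $N=\Omega\le0.508$ forces $G\le0.51$. Then $N\ge0.48$ forces $G\ge0.479$.

(ii) Let $\bar\alpha=\sum_j w_j\alpha_j$. For every $v\ge0$,

$$G(0,v)\le(\bar\alpha+\nu)/2,\qquad G(\Lambda,v)\le\Lambda-\bar\alpha+\nu/2 .$$

The average of these bounds with weights $2/3$ and $1/3$ is $\Lambda/3+\nu/2$. Thus some $\xi^\circ\in\{0,\Lambda\}$ has $G(\xi^\circ,v)\le0.38$ for all $v\ge0$. At that point $N<\Omega$, so $F(t)>t$.

Let $\xi$ be a fixed point, with its own value of $v$. The function $G(\cdot,v)$ is convex. Near the fixed point, and also after small edge displacements, every possible value of

$$S=\big[E(t')-E(s)/2\big]/U$$

is a subgradient of this function at $\xi$. Therefore

$$S\,(\xi-\xi^\circ)\ge0.479-0.38=0.099 .$$

Since $|\xi-\xi^\circ|\le2.35$, we have $|S|>0.042$, and $S$ has the sign of $\xi-\xi^\circ$.

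The first factor in Eq. (10) is $1-US/(1+E(t'))$. If $S>0$, its product with $Q$ is at most $(1-0.026U)/(1-0.025U)<1$. If $S<0$, then $E(t')<0.3$, and the product is at least $(1+0.032U)(1-0.025U)>1$. The factor $e^{t-F(t)}$ is arbitrarily close to $1$ nearby.

Thus $F(t)-t$ increases through each zero to the left of $\xi^\circ$ and decreases through each zero to the right. It is positive at $\xi^\circ$ and negative at both ends of $I$, so there is exactly one zero on each side. Finally, the slopes of $G(\cdot,v)$ lie in $[-1/2,1]$, so $h^+-h^-\ge(0.099+0.198)\eta^2$. ∎

**Lemma 2.** *Suppose the input pulses converge to those of Lemma 1(ii). Then, modulo $T$, one initial phase gives $h_n\to h^-$, and all others give $h_n\to h^+$.*

*Proof.* We have $h_{n+1}=F_n(h_n)$, with increasing maps $F_n\to F$. Take small closed intervals $\mathcal A$ around $h^+$ and $\mathcal R$ around $h^-$. For large $n$, $F_n$ contracts $\mathcal A$ into its interior and expands $\mathcal R$ over itself.

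Away from these intervals and their translates, $F_n$ moves points by at least a fixed amount towards a translate of $\mathcal A$. By monotonicity it cannot jump over that translate. An orbit that enters $\mathcal A$ converges to $h^+$ by contraction. By nested preimages and expansion, exactly one orbit remains in $\mathcal R$ for all large $n$, and it converges to $h^-$. Integrating backwards determines its initial phase. ∎

For a single input, shifted so that $\alpha=0$, Lemma 1(ii) applies with $\Lambda=0$. At the attractor the second term of $G$ vanishes, since otherwise $G\le0.31$. Each link of a chain therefore adds a lag $\eta^2\xi$ with

$$0.479\le\xi\le0.51,\qquad \xi=\tfrac12+O(\eta).\tag{11}$$

If the input is the master, the repeller satisfies $(-\xi-v)/2\ge0.479$. This proves the lag and lead bounds of Section 3.1.

### 4.2 Accumulation of lags: proof of Theorem 3

(a) We use induction on the length of the longest path from the master to an LCO. For lengths $1$, $2$ and $3$, Lemma 1(ii) and Eq. (9) show that the attracting input pulses satisfy the hypotheses of that lemma with

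$$(\Lambda,\nu)=(0,0),\qquad(0.51,\,0.31),\qquad(1.02,\,0.08),$$

respectively. Once its predecessors converge, Lemma 2 excludes only one initial phase of each LCO. Fubini's theorem completes the proof.

(b) By Lemma 2, the chain locks from almost every initial condition, as does a slave with only one input. With both inputs, $U=a/2$, and the weights are $1/3$ for the master and $2/3$ for the last intermediary. Let $\kappa$ refer to that intermediary. By Eq. (11), Lemma 1(i) applies with $\Lambda=2.04$, and

$$G\ge\tfrac13\xi+\tfrac13(\kappa-\xi-v)=\tfrac13(\kappa-v).$$

For $m=4$ we have $\kappa\ge1.916$ and $v\le0.153$, so $G>0.58$ and $N>\Omega$ on $I$. For $m=3$ we have $\kappa=3/2+a/2+O(\eta)$ and $v=a/4+O(\eta)$. Hence $N-\Omega\ge a/12-O(\eta)$, which is positive if $\eta\le c_0a$.

In both cases $t-F(t)$ has a positive minimum. Once the chain is close enough to its locked state, every cycle of the slave is shorter than $T$ by a fixed amount. ∎

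### 4.3 Slips and divergences: proof of Theorem 1

**Lemma 3.** *If $b\le a$, the inequality $\theta_3\le\theta_2$ is preserved in time.*

*Proof.* The order can only change while both LCOs are in the same state. If both are charging, then $E_3\le E_2$, so the slave cannot overtake. If both are discharging, then $E_3\ge a\ge E_2$. A larger input slows the discharge, so again it cannot overtake. ∎

The lemma also holds with $\theta_3$ shifted by a multiple of $T$.

(a) The first firing lag of the intermediary lies in $(0,\ln2)$, between two consecutive repellers, so the intermediary locks. Lemma 2 then gives the unique exceptional phase of the slave. There $t_s=\infty$, because $h^+-h^->\delta$.

Over any fixed time, the flow is bi-Lipschitz in the initial phase. In $\mathcal R$, the distance to the exceptional orbit is multiplied at each step by a factor between two constants larger than one. Escape therefore takes a number of periods of order $\ln(1/d)$, and a bounded number of further periods brings the orbit within tolerance.

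(b) The interval $\mathcal A$ of the slave remains invariant if the couplings change slightly and the intermediary stays close enough to its attractor. The latter condition is itself invariant. A synchronizing solution enters the interior of this trap in finite time, and so do nearby solutions.

The set of data with a given slip number is therefore open. By connectedness, a path between different slip numbers contains a non-synchronizing point. There the slave fires strictly outside tolerance at arbitrarily late times, so continuity gives $t_s\to\infty$ nearby.

(c) At $\rho=1$, Lemma 3 gives $h_n>0$ for all $n$. Hence either $t_s=\infty$ or $W\le0$.

Now take $\rho=10$, so that $U=11a$. By Eqs. (3) and (9),

$$h_{n+1}=h_n+\omega-\int_{\rm charge}ZE\,dt,\qquad Z\ge\tfrac12,\qquad \omega\le0.0184\,U\tau\le0.21\,a\tau .$$

Initially $h_0<0.406$. As long as $h_{n+1}\ge\tau$, a whole pulse of the master falls in the charge, and $h_n$ drops by at least $4.79\,a\tau$.

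Next suppose that $-0.1\tau<h_n<\tau$ and that the intermediary lags by at least $3\tau$. A whole pulse of the intermediary then falls in the charge, and $h_n$ drops by at least $0.29\,a\tau$.

These two estimates give $h_n\le-0.1\tau$ at some $n$ with

$$na\tau\le\frac{0.406}{4.79}+\frac{1.1\tau}{0.29}+2a\tau\le0.153 .$$

The intermediary advances by at most $a\tau$ per period. Until then its lag therefore exceeds $\ln(5/4)-0.154>3\tau$, as required.

Finally, a slave firing at lag $-0.1\tau$ receives at least $0.088\tau$ of each pulse while charging. Its gain is at least $0.044\,U\tau>\omega$. By monotonicity, $h_n\le-0.1\tau$ forever, so either $t_s=\infty$ or $W\ge1$. Part (b) now applies. ∎

### 4.4 The reduced system: proof of Theorem 2

Constants here may depend on $a,b,p,q$, but not on $\eta$ or $\delta$. At $t=nT$, set $y_n=e^{\ell_2}$, $z_n=e^{\ell_3\bmod T}$ and $\sigma_n=a\tau n$.

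Every pulse lasts $\tau+O(\eta^2)$. By Eq. (3), a pulse of strength $u$ received entirely during a charge, starting at phase $\theta$, lowers the lag by $u\tau Z(\theta)+O(\eta^2)$. No pulse raises the lag by more than $O(\eta^2)$.

*Step 1: the intermediary.* While $\ell_2>3\eta$, we have $y_{n+1}=y_n-a\tau+O(\eta^2)$. Thus $y_n=p-\sigma_n+O(\eta)$ until $\sigma_n=p-1+O(\eta)$. The firing lag decreases monotonically to its attractor $h_2^+>0$, so each period contains exactly one pulse from each of LCO$_1$ and LCO$_2$.

Consider firing lags $t\in[h_2^+,K\eta]$, for any fixed $K$. If $F(t)\ge\tau$, a whole pulse falls in the charge, and $t-F(t)\ge c\eta$ for some $c>0$. Otherwise $E(s)=0$ and $E(t')=a$, so Eq. (10) gives $F'=(1+O(\eta))/(1+a)$. It follows that

$$0\le F(t)-h_2^+\le\mu\,(t-h_2^+),$$

with $\mu<1$ independent of $\eta$. The error $e_n$ of the intermediary therefore decays geometrically from then on. With $(b,q)$ in place of $(a,p)$, this proves Eq. (4).

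*Step 2: drift of the slave.* Say that the slave is *near* LCO$_j$ if $\ell_3-\ell_j$ is within $3\eta$ of $T\mathbb Z$. If it is near neither LCO, both pulses arrive while it charges, at phases $-\ell_3$ and $\ell_2-\ell_3$ up to $O(\eta)$. Equation (3) gives

$$z_{n+1}=z_n-\tau(b+a\chi y_n)+O(\eta^2).\tag{12}$$

This is an Euler scheme for Eq. (5), with total error $O(\eta)$ on each arc.

For regular data there are finitely many slips and meetings, all at $y>1$. At each of them the slave is near only one LCO. Each is also transversal. The only case needing comment is $\rho<1$ with $z<y$, where $y-z$ is strictly concave and initially positive, so it vanishes with negative slope. It remains to check that each event takes $O(1)$ periods and has the outcome prescribed in Section 3.2.

- *Near the master.* The intermediary's pulse advances the slave by at least $a\tau/2-O(\eta^2)$, and the master's pulse delays it by at most $O(\eta^2)$. The slave crosses in $O(1)$ periods, which is a slip.

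- *Near the intermediary, $\rho>1$.* The master's pulse lowers $\ell_3-\ell_2$ by $(b-a)\tau/y+O(\eta^2)$. The intermediary's pulse raises it by at most $O(\eta^2)$. The slave crosses in $O(1)$ periods.

- *Near the intermediary, $\rho<1$.* While the slave is ahead, the intermediary's pulse arrives just after the slave has fired, where $Z\le1/2+O(\eta)$. Hence $\ell_3-\ell_2$ grows per period by at least $a\tau(1-\rho-y/2)/y-O(\eta^2)$. By transversality this is positive and of order $\eta$, so the slave falls behind in $O(1)$ periods. Once it is behind, Lemma 3 keeps it there. Whenever it ceases to be near, Eq. (12) and $y_{n+1}\ge y_n-a\tau-O(\eta^2)$ make $z_n-y_n$ decrease. Thus it trails by $O(\eta)$ forever, which is capture.

The errors therefore remain $O(\eta)$ after all events.

*Step 3: arrival.* A captured slave reaches lag $O(\eta)$, modulo $T$, together with the intermediary. Otherwise Eq. (12) continues beyond $\sigma=p-1$ with $y_n=1+O(\eta)$ and $\chi=1$. In both cases the slave arrives at

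$$\sigma=p-1+\frac{z^*-1}{1+\rho}+O(\eta).$$

Since $t=(1+\eta)\sigma/(a\eta)$, the arrival time is $\Theta/\eta+O(1)$. A bounded number of periods earlier the slave was still outside tolerance. This gives the lower bound in Eq. (6).

*Step 4: settling.* Within $O(\ln(1/\eta))$ further periods, $e_n\le\eta^3$. For a suitably large constant $K$, the firing lag of the slave then lies in $[h_2^+,K\eta]$ modulo $T$.

Let $F$ be the slave's limiting firing map. At $t=h_2^+$, Lemma 1(i) gives $v=(a+b)/2+O(\eta)$, whereas the intermediary's value is $a/2+O(\eta)$. Hence $E(s)=0$ at this point, and so on the whole interval. At the same point,

$$G=\frac{b}{2(a+b)}+O(\eta),$$

which stays below $1/2$ by a fixed margin. Thus $F(t)-t\ge c\eta^2$ at the left end. At the right end, $t-F(t)\ge c\eta$.

The argument of Step 1, now with $E(t')=a+b$, gives $|F(t)-h^+|\le\mu|t-h^+|$ on the interval, again with $\mu<1$ independent of $\eta$. Equation (8) gives $|F_n-F|=O(e_n)$. The interval is therefore invariant under $F_n$, and

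$$|h_{n+1}-h^+|\le\mu|h_n-h^+|+O(e_n),$$

with lags taken modulo $T$. There are no further slips, and the slave is permanently within tolerance after $O(\ln(1/\delta))$ more periods. ∎

### 4.5 Positions of the jumps and the condition for acceleration

Let $L=q-z^*+W$ be the total distance travelled by $z$, and put $J=L-\rho(p-1)$. The speed of $z$ always exceeds $\rho$, so $J>0$.

*Proof of Corollary 1.* Let $\rho<1$. If $q>p$, the slave stays behind the intermediary and never slips. If $q<p$, concavity of $y-z$ shows that it slips exactly when

$$q-1<\rho(p-1)+(p^2-1)/4 .$$

It is then behind and cannot slip again. This gives case 1.

Let $\rho>1$. Then $J=\int\chi y\,d\sigma$ lies between $(p^2-1)/4$ and $(p^2-1)/2$. The distance $L$ is continuous in $\rho$. It is strictly increasing, because at equal positions the solution with larger $\rho$ moves faster on both sides of every switching line. The $k$-th slip appears when $L=q+k-2$, which gives Eq. (7).

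In cases 1 and 3, $z^*$ jumps from $1$ to $2$, so $\Theta$ jumps by $1/(a+b)$. At $\rho=1$ a jump can arise only from the loss of capture, and $z^*$ then rises from $1$. Between jumps, $z^*$ is continuous and non-increasing.

For large $\rho$, each turn of $z$ lasts $O(1/\rho)$, and a fraction $2-y+O(1/\rho)$ of it has $z>y$. Hence

$$J=\tfrac12\int_1^p y(3-y)\,dy+O(1/\rho),$$

which gives the expansion in $k$. ∎

Substituting $z^*=q-L+W$ in Eq. (6) gives

$$(a+b)\,\Theta=q-1+W+p-1-J .$$

Comparison with Eq. (4) yields the criterion for acceleration.

**Corollary 2.** *For regular data, let $\eta\to0$ with $\eta\ln(1/\delta)\to0$. The limiting ratio of the synchronization times with and without the intermediary is less than one if and only if*

$$\rho\,(W+p-1-J)<q-1.\tag{13}$$

*This always holds if $W=0$, and never holds if $W\ge2$. For $(p,q)=(5/4,3/2)$, it holds exactly when $\beta_2>\beta_1$.*

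*Proof.* The ratio tends to $b\Theta/(q-1)$, which gives Eq. (13). If $W=0$, then $\rho(p-1-J)<L\le q-1$.

If $\rho>1$, then $p-1-J\ge-(p-1)^2/2$. Two slips require $\rho>1$, so the left side of Eq. (13) then exceeds $3/2$.

For $(p,q)=(5/4,3/2)$ and $\rho<1$, we have $W=0$. For $\rho>1$ the slave meets the intermediary, since $\int_1^py\,dy=9/32>q-p$. It then overtakes the intermediary and slips. The left side of Eq. (13) is at least $31/32>q-1$. ∎

The sufficient condition of Ref. [8] maximizes the duration of the second stage over all initial phases. At finite $\eta$ that duration is unbounded, because of the repeller. In the limit, the condition amounts to replacing $z^*$ by $2$, whereas Eq. (13) is exact.

## 5 Conclusions

The discontinuities produced by an intermediary mark changes in the number of times the slave overtakes the master. We proved that the synchronization time diverges at each such change, and that a divergence occurs within the sweep of Ref. [8]. For fast discharges, Eq. (6) gives the time itself, Corollary 1 gives its jumps, and Eq. (13) decides whether the intermediary helps.

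The small lag with which each LCO follows its driver also limits the depth of a hierarchy. At weak coupling, two intermediaries per path are always compatible with locking, but three need not be.

These results concern identical LCOs in acyclic networks. Theorem 2 is asymptotic at a fixed coupling ratio and makes no claim for $\rho$ of order $1/\eta$. Detuned oscillators and the mutual-interaction configuration of Ref. [8] remain open.
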